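\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{setup}[defn]{Setup}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem*{thma}{Theorem}

\newcommand{\V}{\mathbb{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
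\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}

\title{An adjunction inequality for non-reduced schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The adjunction formulas of Takagi and Eisenstein compare the canonical class of a reduced subvariety of high codimension with that of the ambient space. We prove that the resulting inequality of canonical classes holds for subschemes with arbitrary nilpotents, in every characteristic. On a singular ambient variety it holds after a correction by the l.c.i.-defect. We deduce versions of Zariski's lemma and of the negativity of contracted divisors in every codimension, the stability of the structure sheaf of every complete intersection in projective space, and a sharp bound for the sectional genus of a projective scheme in terms of the degrees of its equations. The proof applies Riemann-Roch to Frobenius powers of ideals.
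\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a subscheme of codimension $c$ in a smooth projective variety $A$, cut out by sections of a line bundle $L$. If $X$ is smooth, then adjunction gives
\begin{equation}\label{basic}
K_X \leq (K_A + cL)_{|X}.
\end{equation}
Much work has gone into adjunction for singular $X$. Kawakita \cite{Kawakita} and Ein and Musta\c t\u a \cite{EinMustata} found that the error is measured by the l.c.i.-defect ideal. Takagi \cite{TakagiAdjoint} proved the corresponding restriction theorem for multiplier ideals. Eisenstein \cite{Eisenstein} extended it to all $\Q$-Gorenstein $X$ by means of an exact adjunction formula on a factorizing resolution, from which (\ref{basic}) can be read off. See \cite{dFD} and \cite{EIM} for varieties that are not $\Q$-Gorenstein.

These results all need $X$ to be generically reduced. In codimension one no such assumption is needed, and this is a large part of why adjunction is useful. On a surface the formula $2p_a(X)-2 = (K_A+X)\cdot X$ holds for every effective divisor. Together with the Hodge index theorem, it controls every subdivisor of a fiber, of an exceptional curve or of an ample curve, whatever the multiplicities. In higher codimension there is no self-intersection number, the transversal structure of $X$ is an arbitrary Artinian ring, and the genus of a curve is no longer determined by its cycle.

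We show that the inequalities survive nonetheless. Any projective scheme $X$ has a canonical class $K_X$, given by the second term in Riemann-Roch; for a curve it has degree $2p_a(X)-2$. We compare such classes by intersecting them with ample divisors (see Section \ref{secconv}). We prove the following.

\begin{thma}[Theorem \ref{main}] Let $\Gamma$ be a projective l.c.i. scheme of pure dimension $d \geq 1$ with nef normal bundle in some smooth variety. Then every closed subscheme $X \subseteq \Gamma$ of dimension $d$ satisfies
\[K_X \leq \omega_\Gamma \cdot [X].\]
Suppose that $\Gamma$ is connected and $X \neq \Gamma$. Then the inequality is strict if the normal bundle is ample, or if $\Gamma$ is reduced at one of its generic points.
\end{thma}

For a fiber of a fibered surface this is the inequality $X^2 \leq 0$ of Zariski's lemma. The theorem applies equally to the fibers of any flat projective morphism of smooth varieties. For a curve $\Gamma$ the strict inequality is numerical connectedness in the sense of \cite{CFHR}. For a complete intersection in $\PP^N$ it says that $\cO_\Gamma$ is a stable sheaf, and it gives the bound
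\[2\pi(X)-2 \leq (d_1+\cdots+d_c-c-2)\deg X\]
for the sectional genus of any scheme $X \subseteq \PP^N$ of codimension $c$ defined by forms of degrees $d_1 \geq d_2 \geq \cdots$. Equality holds only for complete intersections.

When $X$ agrees with $\Gamma$ at each of its generic points the inequality is a standard consequence of liaison \cite{PS}, and holds for every Gorenstein $\Gamma$. The content of the theorem lies in the remaining case, where it is false for Gorenstein schemes (Remark \ref{sharp}). In projective space the weak inequality would also follow from the conjecture of Eisenbud, Green and Harris \cite{EGH}, which we do not use.

We also allow the ambient variety to be singular and the equations to have excess components. If $A$ is $\Q$-Gorenstein, $\cE$ is a nef bundle of rank $c$, and $X$ lies in the zero scheme of a section of $\cE$ that is regular at the generic points of $X$, we show in Theorem \ref{singular} that
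\[K_X \leq (K_A + \det \cE)\cdot [X] + D_X,\]
provided that $A$ is smooth at those points. Here $D_X$ is the divisor cut on $X$ by the l.c.i.-defect of $A$. In particular, $K_X \leq K_A\cdot[X]$ for every scheme structure on components of a fiber of a morphism from a smooth variety.

The proofs rest on the following observation. If $B$ is a curve in a smooth $n$-fold $P$ of characteristic $p$, then
\[\chi(\cO_B) + \tfrac12 K_P\cdot[B] = \lim_{q \to \infty} q^{-n}\chi\big(\cO_P/\cI_B^{[q]}\big).\]
We filter the sheaf on the right by monomials in the given equations. The monomials that survive generically form order ideals in a cube of side $q$, and the barycenter of an order ideal lies below the center of the cube. The nilpotent structure of $B$ contributes only an error of lower order in $q$.

Isolating one term of Riemann-Roch by Frobenius is an idea of Peskine, Szpiro, Dutta and Roberts, see \cite{Dutta} and \cite{Roberts}. Bayer, Macr\`\i\ and Stellari \cite{BMS} use isogenies in a similar way. Comparisons of Frobenius powers with monomials in parameters appear in \cite{HMTW}.

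Our results are numerical and concern codimension one in $X$. We do not obtain a restriction theorem for multiplier ideals on non-reduced schemes. Nor do we settle the larger open problems around adjoint ideals, such as Fujita's very ampleness conjecture or the question, raised in \cite{TW}, of exactly when subadditivity holds.

\section{Conventions}\label{secconv}

\begin{enumerate}
\item The ground field $k$ is algebraically closed, of any characteristic. Varieties are integral and quasi-projective. A \emph{curve} is a projective scheme of dimension one; it may be non-reduced and have embedded or isolated points. We put $p_a(B) = 1-\chi(\cO_B)$.

\item Let $X$ be a projective scheme of dimension $d \geq 1$. We write $[X]$ for its $d$-dimensional cycle, and define
\[K_X := -2\tau_{d-1}(\cO_X),\]
where $\tau$ is the Riemann-Roch map of \cite{Fulton}, Chapter 18. For normal $X$ this is the usual canonical class. If $H_1, \ldots, H_{d-1}$ are general very ample divisors and $B = X \cap H_1 \cap \cdots \cap H_{d-1}$, then $[B] = [X]\cdot H_1 \cdots H_{d-1}$, and Riemann-Roch applied to the Koszul complex gives
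\begin{equation}\label{sectional}
-2\chi(\cO_B) = K_X \cdot H_1 \cdots H_{d-1} + (H_1 + \cdots + H_{d-1})\cdot [B].
\end{equation}
One may take (\ref{sectional}) as the definition of the intersection numbers of $K_X$.

\item For classes of dimension $d-1$ we write $\alpha \leq \beta$ if $(\beta-\alpha)\cdot H_1 \cdots H_{d-1} \geq 0$ for all ample divisors $H_i$ on the ambient scheme ($\Gamma$ in Section \ref{seczariski}, $A$ in Section \ref{secsingular}). We write $\alpha < \beta$ if all these numbers are positive.

\item If $\varphi$ is a morphism from a smooth curve, $\varphi^\flat\cF$ denotes $\varphi^*\cF$ modulo torsion.

\item A coherent sheaf $\cF$ on a projective scheme is \emph{nef} if, for every finite morphism $\varphi$ from a smooth connected curve, all line bundle quotients of $\varphi^*\cF$ have non-negative degree. Quotients and extensions of nef sheaves are nef. For a vector bundle $\cN$ on a smooth connected curve, $\mu^-(\cN)$ is the infimum of $\deg M/\deg\varphi$ over all finite covers $\varphi$ and line bundle quotients $M$ of $\varphi^*\cN$. It is non-negative if $\cN$ is nef and positive if $\cN$ is ample.

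\item If $\Gamma$ is a local complete intersection (l.c.i.) in a smooth variety $P$, with normal bundle $N_{\Gamma/P}$, then $\omega_\Gamma = \omega_P \otimes \det N_{\Gamma/P}$. The cokernel of $T_{P|\Gamma} \to N_{\Gamma/P}$ does not depend on $P$ and is denoted by $T^1_\Gamma$.

\item In characteristic $p$ the letter $q$ denotes a power of $p$, and $\cI^{[q]}$ is the ideal generated by the $q$-th powers of the sections of $\cI$.

\item We write $[q] = \{0, \ldots, q-1\}$, and $|a| = \sum a_j$ for $a \in \N^\rho$. An \emph{order ideal} is a subset of $\N^\rho$ that is closed under decreasing any coordinate.
\end{enumerate}

\section{The genus of a curve through Frobenius powers}

We begin with two computations of Euler characteristics. The first recovers the genus of a curve from its Frobenius neighborhoods.

\begin{lemma}\label{frobrr} Let $P$ be a smooth variety of dimension $n$ in characteristic $p$ and let $B \subseteq P$ be a curve. Then
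\[\chi\big(\cO_P/\cI_B^{[q]}\big) = q^n\chi(\cO_B) + \frac{q^n-q^{n-1}}{2}\, K_P \cdot [B].\]
\end{lemma}
\begin{proof} Let $F$ be the $q$-th power Frobenius of $P$. It is finite and flat of degree $q^n$, and $F^*\cO_B = \cO_P/\cI_B^{[q]}$. By the projection formula and Riemann-Roch on $B$,
\[\chi(F^*\cO_B) = \chi(\cO_B \otimes F_*\cO_P) = q^n\chi(\cO_B) + c_1(F_*\cO_P)\cdot[B].\]
The norm of a function $g$ under $F$ is $g^{q^{n-1}}$, so $c_1(F_*M) = c_1(F_*\cO_P) + q^{n-1}c_1(M)$ for every line bundle $M$. Duality for $F$ gives $(F_*\cO_P)^\vee = F_*(\omega_P^{1-q})$. Taking first Chern classes, we find $2c_1(F_*\cO_P) = (q^n-q^{n-1})K_P$.
\end{proof}

The second lets us pass to the normalization with an error proportional to the rank.

\begin{lemma}\label{normalization} Let $C$ be an integral curve with normalization $\nu : \widetilde{C} \to C$ and let $\cQ$ be a coherent sheaf on $C$. Then
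\[\chi(\cQ) \geq \deg \nu^\flat\cQ + \rk\cQ \cdot \chi(\cO_C).\]
\end{lemma}
\begin{proof} Removing torsion does not increase the left side or change the right side, so we may assume that $\cQ \subseteq \nu_*\nu^\flat\cQ$. Let $\rho = \rk\cQ$ and $x \in C$. The module $(\nu_*\nu^\flat\cQ)_x$ is free over the semilocal ring $(\nu_*\cO_{\widetilde{C}})_x$ and is generated by $\cQ_x$. Since $k$ is infinite, $\rho$ general elements of $\cQ_x$ form a basis. Hence the colength of $\cQ_x$ is at most $\rho$ times that of $\cO_{C,x}$ in $(\nu_*\cO_{\widetilde{C}})_x$. Now apply Riemann-Roch on $\widetilde{C}$.
\end{proof}

\section{Order ideals and vector bundles on curves}

For an order ideal $\Lambda \subseteq [q]^\rho$ and $1 \leq j \leq \rho$, set
\[\sigma_j(\Lambda) := \sum_{a \in \Lambda}\left(\frac{q-1}{2} - a_j\right).\]

\begin{lemma}\label{barycenter} We have $0 \leq \sigma_j(\Lambda) \leq q|\Lambda|/2$. If $\theta = |\Lambda|/q^\rho$, then
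\[\sum_{j=1}^\rho \sigma_j(\Lambda) \geq \frac{q^{\rho+1}}{2}\,\theta(1-\theta).\]
\end{lemma}
\begin{proof} A line parallel to the $j$-th axis meets $\Lambda$ in an initial segment. If the segment has $s$ elements, it contributes $s(q-s)/2$ to $\sigma_j(\Lambda)$. This proves the first assertion.

Let $f$ be the indicator function of $\Lambda$, and give $[q]^\rho$ the uniform probability measure. The variance of $f$ on the above line is $s(q-s)/q^2$. Thus $\sigma_j(\Lambda) = q^{\rho+1}v_j/2$, where $v_j$ is the average of these variances over the lines in direction $j$. The variance of a function on a product space is at most $\sum v_j$, by the Efron-Stein inequality \cite{EfronStein}, and the variance of $f$ is $\theta(1-\theta)$.
\end{proof}

Order ideals enter through the next lemma. A \emph{flag} on a vector bundle is a filtration by subbundles whose successive quotients are line bundles.

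\begin{lemma}\label{monomials} Let $C$ be a smooth connected curve, $W$ a line bundle on $C$, and $\cV$ a vector bundle with a flag whose quotients have degrees $-n_1, \ldots, -n_\rho$. Let $\cQ = \bigoplus \cQ_h$ be a graded quotient of the $\Sym\cV$-module $W \otimes \Sym\cV$ that is coherent over $\cO_C$. Then there is an order ideal $\Lambda \subseteq \N^\rho$, having exactly $\rk\cQ_h$ elements with $|a| = h$ for each $h$, so that
\[\deg\cQ \geq \sum_{a \in \Lambda}\Big(\deg W - \sum_j a_jn_j\Big).\]
If the $q$-th powers of the local sections of $\cV$ annihilate $\cQ$, then $\Lambda \subseteq [q]^\rho$.
\end{lemma}
\begin{proof} Write the flag as $\cV_1 \subset \cdots \subset \cV_\rho$, and choose a local basis so that $y_1, \ldots, y_j$ span $\cV_j$. Order the monomials of each degree lexicographically, with $y_1 < \cdots < y_\rho$. A change of adapted basis replaces $y^a$ by a unit multiple plus smaller monomials. So the spans of the initial segments form a flag on $W \otimes \Sym^h\cV$, with quotients
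\[M_a = W \otimes \bigotimes_j (\cV_j/\cV_{j-1})^{a_j}.\]
The image of this flag is a filtration of $\cQ_h$ whose graded pieces are quotients of the $M_a$. Each piece is either $M_a$ itself or a torsion sheaf. Let $\Lambda$ be the set of $a$ for which it is $M_a$. Torsion sheaves have non-negative degree, so the statements about ranks and degrees follow.

Finally, $a \notin \Lambda$ exactly when $y^a$ is the leading monomial of an element of the kernel of $W \otimes \Sym\cV \to \cQ$ at the generic point of $C$. This kernel is a submodule, so $\Lambda$ is an order ideal. If it contains every $y_j^q$, then $\Lambda \subseteq [q]^\rho$.
\end{proof}

The flags that we need exist after a finite cover. This is well known, and we include the short proof.

\begin{lemma}\label{flags} Let $\cN$ be a vector bundle on a smooth connected curve and let $t < \mu^-(\cN)$. There are a finite cover $\varphi$ by a smooth connected curve and a flag on $\varphi^*\cN$ whose quotients all have degree greater than $t\deg\varphi$.
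\end{lemma}
\begin{proof} We use induction on the rank $\rho$, the case $\rho = 1$ being clear. By Kleiman's theorem (\cite{Lazarsfeld}, Theorem 1.4.9) a nef class has non-negative top self-intersection. Applied on the projective bundle of quotients of $\cN$, this gives $\deg\cN \geq \rho\mu^-(\cN)$.

On the projective bundle of lines in $\cN$, let $-\xi$ be the class of the tautological subbundle and $f$ the class of a fiber. Then $(\xi+tf)^\rho = \rho t - \deg\cN < 0$. So some integral curve has negative degree with respect to $\xi+tf$, and it does not lie in a fiber. Its normalization is a cover $\psi$ carrying a line subbundle of $\psi^*\cN$ of degree greater than $t\deg\psi$. The quotient bundle has $\mu^- \geq \mu^-(\cN)\deg\psi > t\deg\psi$, and we apply the induction hypothesis to it.
\end{proof}

\section{The adjunction inequality for curves}

All of our theorems will be reduced to the following situation.

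\begin{setup}\label{setup}\
\begin{enumerate}
\item[(a)] Let $P$ be a smooth variety of dimension $n = c+1 \geq 2$ and let $B \subseteq P$ be a curve. Write $[B] = \sum \ell_i[C_i]$ and let $\nu_i : \widetilde{C}_i \to C_i$ be the normalizations.

\item[(b)] Let $\fb \subseteq \cI_B$ be an ideal sheaf so that every $C_i$ is an irreducible component of $\V(\fb)$. Let $\cN_i$ be the dual of $\nu_i^\flat\fb$, where $\fb$ is pulled back as a module, and let $\rho_i$ be its rank. Set
\[\Delta := \chi(\cO_B) + \frac12 K_P\cdot[B] + \frac12\sum_i \ell_i\deg\cN_i.\]

\item[(c)] We say that $B$ is \emph{thin along $C_i$} if, at the generic point of $C_i$, the ideal $\fb$ is generated by $c$ elements and has colength $m > \ell_i$.

\item[(d)] We say that $B$ has a \emph{residual branch} at a closed point $x \in B$ if $\fb$ is generated by $c$ elements at $x$, the scheme $\V(\fb)$ has dimension one at $x$, and some component of $\V(\fb)$ through $x$ is not one of the $C_i$. In this case we fix $u \in \fm_x$ so that $\fb + (u)$ has finite colength $e$ in $\cO_{P,x}$.
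\end{enumerate}
\end{setup}

We first work in positive characteristic, keeping track of the constants.

\begin{prop}\label{charp} In Setup \ref{setup}, suppose that $k$ has characteristic $p$. Let $\varepsilon > 0$. Suppose given finite covers $\varphi_i$ of $\widetilde{C}_i$ and flags on $\varphi_i^*\cN_i$ whose quotients have degrees $n_{ij}\deg\varphi_i$, with all $n_{ij} \geq -\varepsilon$. Then
\[\Delta \geq \gamma - \frac{\varepsilon}{2}\sum_i \ell_i\rho_i\]
with $\gamma = 0$. Moreover:
\begin{enumerate}
\item If $B$ is thin along $C_1$ and all $n_{1j} \geq \eta > 0$, we may take $\gamma = \eta/(2\,c!\,m^{c+1})$.
\item If $B$ has a residual branch, we may take $\gamma = 1/(n!\,e^n)$.
\end{enumerate}
\end{prop}
\begin{proof} Consider the graded algebra
\[\cG = \bigoplus_h \cG_h, \qquad \cG_h = \big(\fb^h + \cI_B^{[q]}\big)\big/\big(\fb^{h+1} + \cI_B^{[q]}\big).\]
Since $\fb \subseteq \cI_B$, only finitely many $\cG_h$ are non-zero, and $\chi(\cG) = \chi(\cO_P/\cI_B^{[q]})$. The algebra $\cG$ is a quotient of $\Sym\fb$ in which the $q$-th power of every section of $\fb$ vanishes. Let $\cT \subseteq \cG$ be the largest subsheaf with finite support. It is a graded ideal. Put $\cH = \cG/\cT$, so that
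\[\chi(\cG) = \length\cT + \chi(\cH).\]
By flatness of Frobenius, $\cH$ has length $\ell_iq^c$ at the generic point of $C_i$.

Let $\fb' \supseteq \fb$ be the intersection of the primary components of $\fb$ along the $C_i$. Then $\fb'\cH$ has finite support, so it is zero. Choose, independently of $q$, a chain of ideals
\[\cO_P = \fa_0 \supset \fa_1 \supset \cdots \supset \fa_t = \fb'\]
so that each $\cW_\alpha = \fa_{\alpha-1}/\fa_\alpha$ either has finite support or is a sheaf of rank one on one of the $C_i$. In the latter case we say that $\alpha$ belongs to $C_i$. The sheaf $\cQ^\alpha = \fa_{\alpha-1}\cH/\fa_\alpha\cH$ is a graded quotient module of $\cW_\alpha \otimes \Sym\fb$, and $\chi(\cH) = \sum\chi(\cQ^\alpha)$. If $\cW_\alpha$ has finite support then $\chi(\cQ^\alpha) \geq 0$.

Suppose that $\alpha$ belongs to $C_i$. Then $\nu_i^\flat\cQ^\alpha$ is a graded quotient module of $\nu_i^\flat\cW_\alpha \otimes \Sym\cN_i^\vee$. It is annihilated by the $q$-th powers of all sections of $\cN_i^\vee$, because these sections are generated by $\fb$ and the $q$-th power map is additive. Pull back by $\varphi_i$ and apply Lemma \ref{monomials} to the dual flag, numbering the $n_{ij}$ accordingly. We get an order ideal $\Lambda_\alpha \subseteq [q]^{\rho_i}$ with $|\Lambda_\alpha| = \rk\cQ^\alpha$. Put $w_\alpha = \deg\nu_i^\flat\cW_\alpha + \chi(\cO_{C_i})$, which does not depend on $q$. By Lemma \ref{normalization}, and since $\sum_j n_{ij} = \deg\cN_i$,
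\begin{align*}
\chi(\cQ^\alpha) &\geq \sum_{a \in \Lambda_\alpha}\Big(w_\alpha - \sum_j a_jn_{ij}\Big)\\
&= |\Lambda_\alpha|\Big(w_\alpha - \frac{q-1}{2}\deg\cN_i\Big) + S_\alpha,
\end{align*}
where $S_\alpha := \sum_j n_{ij}\sigma_j(\Lambda_\alpha)$. The numbers $|\Lambda_\alpha|$ with $\alpha$ belonging to $C_i$ add up to $\ell_iq^c$. Summing over $\alpha$ and using Lemma \ref{frobrr}, we obtain
\begin{equation}\label{master}
q^n\Delta \geq \length\cT + \sum_\alpha S_\alpha - O(q^{n-1}).
\end{equation}
By Lemma \ref{barycenter} we have $S_\alpha \geq -\varepsilon\rho_iq|\Lambda_\alpha|/2$. Dividing (\ref{master}) by $q^n$ and letting $q \to \infty$ proves the statement with $\gamma = 0$.

For (1) we improve the estimate on one of the $S_\alpha$. Here $\rho_1 = c$ and exactly $m$ indices belong to $C_1$. Work at the generic point of $C_1$, with maximal ideal $\fm$, and put $M = \lfloor q/m \rfloor$. We have $\cI_B^{[q]} \subseteq \fm^q \subseteq \fb^M$. So for $h < M$ the module $\cG_h = \fb^h/\fb^{h+1}$ has length $m\binom{h+c-1}{c-1}$. Therefore each of the $m$ order ideals contains all $a$ with $|a| < M$, and has at least $M^c/c!$ elements. One of them has at most $\ell_1q^c/m \leq (1-1/m)q^c$ elements. For this one, Lemma \ref{barycenter} gives
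\[S_\alpha \geq \eta\cdot\frac{q^n}{2}\cdot\frac{M^c}{c!\,q^c}\cdot\frac1m,\]
and (1) follows from (\ref{master}).

For (2) we estimate $\cT$. Work in $R = \cO_{P,x}$ and put $\fq = \fb+(u)$ and $M = \lfloor q/e \rfloor$. Then $\cI_B^{[q]} \subseteq \fm_x^q \subseteq \fq^M$. Let $h < M$ and $\beta_h = \binom{h+c-1}{c-1}$. The module $\cG_h/u^{M-h}\cG_h$ surjects onto
\[(\fb^h+\fq^M)/(\fb^{h+1}+\fq^M).\]
The ring $R$ is flat over the polynomial ring in $u$ and the $c$ generators of $\fb$, with closed fiber of length $e$. Counting monomials, we see that the displayed module has length $e(M-h)\beta_h$.

On the other hand, $R/\fb$ is Cohen-Macaulay of dimension one, so $e$ is the multiplicity of $u$ on $R/\fb$. This multiplicity is a sum of positive integers, one for each component of $\V(\fb)$ through $x$. The module $\cH_h$ is a quotient of $(R/\fb)^{\beta_h}$ and vanishes generically on one of these components. So the multiplicity of $u$ on $\cH_h$ is at most $(e-1)\beta_h$. Since $u$ is not a zero divisor on $\cH_h$, we get
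\[\length(\cH_h/u^{M-h}\cH_h) \leq (e-1)(M-h)\beta_h.\]
It follows that $\length\cT_h \geq (M-h)\beta_h$. Hence
\[\length\cT \geq \sum_{h<M}(M-h)\beta_h = \binom{M+c}{n} \geq \frac{M^n}{n!},\]
and (2) follows from (\ref{master}).
\end{proof}

\begin{thm}\label{curves} In Setup \ref{setup}, in any characteristic, suppose that every $\cN_i$ is nef. Then
\[2p_a(B)-2 \leq K_P\cdot[B] + \sum_i \ell_i\deg\cN_i.\]
The inequality is strict if $B$ has a residual branch, or if $B$ is thin along some $C_i$ for which $\cN_i$ is ample.
\end{thm}
\begin{proof} We must show that $\Delta \geq 0$, and that $\Delta > 0$ in the two special cases. Fix $\varepsilon > 0$. By Lemma \ref{flags} there are covers and flags with all $n_{ij} \geq -\varepsilon$. If $\cN_1$ is ample we may also arrange that $n_{1j} \geq \eta := \mu^-(\cN_1)/2$.

The conclusion of Proposition \ref{charp} holds for these data in characteristic zero as well. Indeed, choose a finitely generated $\Z$-subalgebra of $k$ over which everything is defined: $P$, $B$, $\fb$, the components of $\V(\fb)$, the maps $\nu_i$ and $\varphi_i$, the surjections $\nu_i^*\fb \to \cN_i^\vee$, the flags and, if present, $x$ and $u$. By generic flatness and constructibility, the geometric fiber over a general closed point is again an instance of Setup \ref{setup} with the same properties. It has the same values of $\chi(\cO_B)$, $K_P\cdot[B]$, $\ell_i$, $\rho_i$, $n_{ij}$, $m$ and $e$, and the proposition involves only these numbers.

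Since $\gamma$ does not depend on $\varepsilon$, we finish by letting $\varepsilon \to 0$.
\end{proof}

\section{Zariski's lemma in high codimension}\label{seczariski}

The hypothesis on the normal bundle in the introduction is intrinsic to $\Gamma$.

\begin{lemma}\label{intrinsic} A projective l.c.i. scheme $\Gamma$ has nef normal bundle in some smooth variety if and only if $T^1_\Gamma$ is nef. In that case it has nef normal bundle in every projective embedding.
\end{lemma}
\begin{proof} The sheaf $T^1_\Gamma$ is a quotient of any normal bundle. Conversely, suppose that $T^1_\Gamma$ is nef and $\Gamma \subseteq \PP^N$. A line bundle quotient of $\varphi^*N_{\Gamma/\PP^N}$ either receives a non-zero map from the globally generated bundle $\varphi^*T_{\PP^N}$, or is a quotient of $\varphi^*T^1_\Gamma$. In both cases its degree is non-negative.
\end{proof}

\begin{thm}\label{main} Let $\Gamma$ be a projective l.c.i. scheme of pure dimension $d \geq 1$ with $T^1_\Gamma$ nef. Let $X \subseteq \Gamma$ be a closed subscheme of dimension $d$. Then
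\[K_X \leq \omega_\Gamma\cdot[X].\]
If $\Gamma$ is connected and $X \neq \Gamma$, the inequality is strict in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is reduced at one of its generic points.
\item $\Gamma$ has ample normal bundle in some smooth variety.
\end{enumerate}
\end{thm}
\begin{proof} Embed $\Gamma$ with positive codimension in a smooth variety $P$ so that the normal bundle is nef, and ample in case (2).

We first reduce to $d = 1$. Let $H_1, \ldots, H_{d-1}$ be general very ample divisors on $\Gamma$, let $\Gamma'$ be their intersection and let $B = X \cap \Gamma'$. Then $\Gamma'$ is an l.c.i. curve with $\omega_{\Gamma'} = \omega_\Gamma(\sum H_i)_{|\Gamma'}$. Its normal bundle in $P$ is an extension of $N_{\Gamma/P}$ by $\bigoplus\cO(H_i)$, so it is nef, and ample in case (2). In case (1), $\Gamma'$ has a generically reduced component by Bertini's theorem. If $\Gamma$ is connected then so is $\Gamma'$, because $\Gamma$ is Cohen-Macaulay. If $X \neq \Gamma$ then $[X] \neq [\Gamma]$, because $\Gamma$ has no embedded points, and so $[B] \neq [\Gamma']$. By (\ref{sectional}),
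\[(\omega_\Gamma\cdot[X] - K_X)\cdot H_1\cdots H_{d-1} = \omega_{\Gamma'}\cdot[B] + 2\chi(\cO_B).\]

So we may assume that $\Gamma$ is a curve. For a curve $B \subseteq \Gamma$ put
\[\delta(B) = \omega_\Gamma\cdot[B] + 2\chi(\cO_B).\]
Apply Theorem \ref{curves} with $\fb = \cI_\Gamma$. Then $\cN_i = \nu_i^*N_{\Gamma/P}$ and $\delta(B) = 2\Delta \geq 0$.

Now suppose that $\Gamma$ is connected, $[B] \neq [\Gamma]$ and $\delta(B) = 0$. Then $B$ has no embedded or isolated points, since removing them would make $\delta$ negative. Let $B'$ be the curve linked to $B$ in $\Gamma$. By \cite{PS} we have $[B]+[B'] = [\Gamma]$ and an exact sequence
\[0 \to \omega_{B'} \otimes \omega_\Gamma^{-1} \to \cO_\Gamma \to \cO_B \to 0.\]
Hence $\chi(\cO_\Gamma) = \chi(\cO_B) - \chi(\cO_{B'}) - \omega_\Gamma\cdot[B']$. Serre duality gives $\delta(\Gamma) = 0$, and it follows that $\delta(B') = \delta(B) = 0$.

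By Theorem \ref{curves}, neither $B$ nor $B'$ has a residual branch. Since $\Gamma$ is connected, both have the same support as $\Gamma$. Thus every component of $\Gamma$ is non-reduced, which excludes (1). Also $B$ is thin along every component, so Theorem \ref{curves} excludes (2).
\end{proof}

The first application is to fibers. When $A$ is a surface, the inequality below reads $X^2 \leq 0$.

\begin{cor}[Zariski's lemma]\label{zariski} Let $f : A \to S$ be a flat projective morphism of smooth varieties of relative dimension $d \geq 1$. Let $\Gamma$ be a scheme-theoretic fiber and let $X \subseteq \Gamma$ be a closed subscheme of dimension $d$. Then
\[K_X \leq K_A\cdot[X].\]
Suppose that $\Gamma$ is connected and has a component of multiplicity one. Then the inequality is strict for $X \neq \Gamma$, and $H^0(\Gamma,\cO_\Gamma) = k$.
\end{cor}
\begin{proof} The normal bundle of $\Gamma$ is trivial, so only the last assertion needs proof. If it fails, there is a non-zero nilpotent $g \in H^0(\Gamma,\cO_\Gamma)$. Let $X$ be defined by the annihilator of $g$ and let $X' = \V(g)$. These are proper subschemes of dimension $d$, and there is an exact sequence
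\[0 \to \cO_X \to \cO_\Gamma \to \cO_{X'} \to 0.\]
So $K_\Gamma = K_X + K_{X'} < \omega_\Gamma\cdot[\Gamma]$. But the two sides have the same intersection numbers, by (\ref{sectional}) and Serre duality.
\end{proof}

The second is to projective space. For $X \subseteq \PP^N$ let $\pi(X)$ be the arithmetic genus of a general linear section of dimension one.

\begin{cor}\label{castelnuovo} The structure sheaf of every complete intersection of positive dimension in $\PP^N$ is slope stable. If $X \subseteq \PP^N$ is any subscheme of dimension $N-c \geq 1$, with $c \geq 1$, defined by forms of degrees $d_1 \geq d_2 \geq \cdots$, then
\[2\pi(X)-2 \leq (d_1+\cdots+d_c-c-2)\deg X.\]
Equality holds if and only if $X$ is a complete intersection of type $(d_1, \ldots, d_c)$.
\end{cor}
\begin{proof} A complete intersection $\Gamma$ of type $(d_1, \ldots, d_c)$ and positive dimension is connected and has ample normal bundle. So Theorem \ref{main} and (\ref{sectional}) give
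\[\frac{2\pi(X)-2}{\deg X} < d_1+\cdots+d_c-c-2 = \frac{2\pi(\Gamma)-2}{\deg\Gamma}\]
for every proper subscheme $X \subset \Gamma$ of the same dimension. This is slope stability. For the rest, note that general elements of degrees $d_1, \ldots, d_c$ in the ideal generated by the given forms define such a $\Gamma$ containing $X$.
\end{proof}

\begin{cor}\label{artinian} Let $R$ be a standard graded Artinian complete intersection with socle degree $s$, and let $Q$ be a graded quotient ring with $0 \neq Q \neq R$. Then
\[\sum_i i\dim Q_i < \frac{s}{2}\dim Q.\]
\end{cor}
\begin{proof} Write $R = k[x_1, \ldots, x_c]/(f_1, \ldots, f_c)$, so that $s = \sum\deg f_j - c$. The ring $Q[y_0,y_1]$ defines a curve $X \subseteq \PP^{c+1}$ of degree $\dim Q$, with $\chi(\cO_X) = \sum(1-i)\dim Q_i$. It is a proper subscheme of the complete intersection defined by the $f_j$. Now use stability.
\end{proof}

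\begin{remark}\label{sharp} Neither hypothesis on $\Gamma$ in Theorem \ref{main} can simply be dropped. If $\Gamma = 2C$ for a smooth connected curve $C$ on a smooth surface, then $T^1_\Gamma = \cO_C(2C)$, and the inequality for $X = C$ holds exactly when $T^1_\Gamma$ is nef.

Corollaries \ref{castelnuovo} and \ref{artinian} fail for Gorenstein rings. Stanley's Gorenstein algebra with Hilbert function $(1,13,12,13,1)$, see \cite{Stanley}, is the trivial extension of $Q = k[x,y,z]/(x,y,z)^4$ by its canonical module. The mean degree of its quotient $Q$ is $9/4 > 2$. Adjoining two variables gives an arithmetically Gorenstein curve whose structure sheaf is not semistable.
\end{remark}

\section{Singular ambient varieties and the l.c.i.-defect}\label{secsingular}

Let $A$ be a normal variety of dimension $n$ with $rK_A$ Cartier. Let $\Jac_A$ be its Jacobian ideal, and let $\cI_{r,A}\cdot\cO_A(rK_A)$ be the image of $(\Omega_A^n)^{\otimes r} \to \cO_A(rK_A)$.

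\begin{defn} Let $X \subseteq A$ be a projective subscheme with $[X] = \sum\ell_i[X_i]$, and suppose that no $X_i$ lies in $A_{\textnormal{sing}}$. Let $g_i$ be the normalization map of $X_i$. We set
\[D_X := \sum_i \ell_i\,g_{i*}\Big(\dv(g_i^{-1}\Jac_A) - \frac1r\dv(g_i^{-1}\cI_{r,A})\Big),\]
where $\dv$ denotes the divisorial part of the zero scheme of an ideal.
\end{defn}

The l.c.i.-defect ideal $J_r$ of \cite{EinMustata} and \cite{Eisenstein} has the property that $J_r\cdot\cI_{r,A}$ and $\Jac_A^r$ have the same integral closure. So $rD_X$ is the divisor that $J_r$ cuts on $X$. In particular $D_X = 0$ if $A$ is l.c.i.

\begin{thm}\label{singular} Let $A$ be as above, let $\cE$ be a vector bundle of rank $c$ on $A$ with $0 < c < n$, and let $Z$ be the zero scheme of a section of $\cE$. Let $X \subseteq Z$ be a projective subscheme of dimension $d = n-c$ so that $\cE_{|X}$ is nef. Suppose that each $d$-dimensional component of $X$ is an irreducible component of $Z$ and does not lie in $A_{\textnormal{sing}}$. Then
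\[K_X \leq (K_A+\det\cE)\cdot[X] + D_X.\]
\end{thm}
\begin{proof} Let $H_1, \ldots, H_{d-1}$ be general very ample divisors on $A$ and let $B = X \cap H_1 \cap \cdots \cap H_{d-1}$. Then $B$ satisfies the hypotheses of the theorem for the bundle $\cE \oplus \bigoplus\cO_A(H_j)$. On the normalization of each $X_i$, the intersection of the $H_j$ avoids the locus where the two ideals fail to be invertible, since this locus has codimension at least two. Hence $\deg D_B = D_X\cdot H_1\cdots H_{d-1}$. By (\ref{sectional}) we may therefore assume that $X = B$ is a curve and $c = n-1$.

Embed $A$ as a closed subvariety of an open set $P \subseteq \PP^N$, and let $\fb$ be the ideal of $Z$ in $P$. Let $C$ be a one-dimensional component of $B$, with normalization $\nu$, and let $\cN$ be the dual of $\nu^\flat\fb$. By Theorem \ref{curves} it is enough to show that $\cN$ is nef and that
\begin{equation}\label{goal}
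K_P\cdot C + \deg\cN \leq (K_A+\det\cE)\cdot C + \deg D_C.
\end{equation}

At the generic point of $C$ the variety $A$ is smooth, and $\fb$ is generated by a regular sequence made of $N-n$ equations of $A$ and the $n-1$ components of the section. So the surjection $\nu^*\cE^\vee \to \nu^\flat(\fb/\cI_A)$ is an isomorphism, and there is an exact sequence of vector bundles
\[0 \to \cK \to \cN^\vee \to \nu^*\cE^\vee \to 0\]
in which $\cK$ contains $\nu^\flat\cI_A$ with finite colength. The differential induces a map $\cN^\vee \to \nu^*\Omega_P$. It is injective on $\cK$, again because $A$ is smooth at the generic point of $C$. Thus $\nu^*T_P \to \cK^\vee$ is generically surjective. Since $T_P$ is globally generated, $\cK^\vee$ is nef, and so is $\cN$. Moreover,
\begin{equation}\label{degN}
\deg\cN \leq \det\cE\cdot C - \deg\nu^\flat\cI_A.
\end{equation}

The wedge product $\bigwedge^{N-n}(\cI_A/\cI_A^2) \otimes \Omega_A^n \to \omega_{P|A}$ is an isomorphism on the smooth locus of $A$, and its image is $\Jac_A\cdot\,\omega_{P|A}$. Pulling back by $\nu$ gives
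\[\deg\nu^\flat\cI_A + \deg\nu^\flat\Omega_A^n = K_P\cdot C - \deg\dv(\nu^{-1}\Jac_A).\]
By the definition of $\cI_{r,A}$,
\[\deg\nu^\flat\Omega_A^n = K_A\cdot C - \frac1r\deg\dv(\nu^{-1}\cI_{r,A}).\]
Together these give $K_P\cdot C - \deg\nu^\flat\cI_A = K_A\cdot C + \deg D_C$. Combining this with (\ref{degN}) proves (\ref{goal}).
\end{proof}

We end with the analog of the negativity of contracted divisors. No flatness is assumed, and $X$ need not lie in the scheme-theoretic fiber.

\begin{cor}\label{negativity} Let $A$ be as above, let $f : A \to Y$ be a non-constant morphism of varieties and let $y \in Y$ be a closed point. Let $X$ be a projective subscheme of dimension $d \geq 1$ supported in $f^{-1}(y)$. Suppose that each $d$-dimensional component of $X$ is an irreducible component of $f^{-1}(y)$ and does not lie in $A_{\textnormal{sing}}$. Then
\[K_X \leq K_A\cdot[X] + D_X.\]
In particular, if $A$ is smooth and $f^{-1}(y)$ has dimension one, then every curve $B$ supported in $f^{-1}(y)$ satisfies $2p_a(B)-2 \leq K_A\cdot[B]$.
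\end{cor}
\begin{proof} We may assume that $Y$ is affine. Choose $h$ so that $\fm_y^h\cdot\cO_A \subseteq \cI_X$. At the generic point of a $d$-dimensional component of $X$, the local ring of $A$ has dimension $c = n-d$, and $\fm_y^h$ generates an ideal of finite colength. So $c$ general elements of $\fm_y^h$ form a system of parameters at each of these points. They give a section of $\cO_A^{\oplus c}$ to which Theorem \ref{singular} applies.
\end{proof}

\end{document}
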